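# Work fluctuations in time-dependent harmonic and anharmonic potentials: exact tails and locking transitions beyond the overdamped limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the work done on a Brownian particle with inertia in a trap of time-dependent strength, at arbitrary damping. For a harmonic trap with a linearly increasing force constant, Kwon, Noh, and Park found numerically an exponential tail with prefactor $w^{-1/2}$, and a staircase of pseudo locking-unlocking transitions in its decay rate. We prove that this ramp never has a sharp transition and that its staircase is infinite, and we count the steps. Other increasing protocols do have a sharp transition, at which the prefactor exponent becomes zero. We then determine the decay rate for anharmonic traps in any dimension. If the potential grows as $|x|^n$ with $n>2$, the rate solves a scalar eigenvalue problem and the staircase disappears. For homogeneous potentials the power-law prefactor is generically replaced by $\exp(Cw^{1/2+1/n})$, with $C$ given explicitly. For $n<2$ the rate is that of a sudden change.

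## I. Introduction

The Jarzynski equality [1] and the Crooks relation [2] constrain the work done on a small system driven out of equilibrium. They do not fix the tails of its distribution, although the tails control exponential averages and the free energy estimates based on them.

Most results on the tails concern overdamped motion. For the breathing parabola the tail is exponential with prefactor $|w|^{-1/2}$ [3,4], and a logarithmic barrier changes the exponent of the prefactor [5]. Holubec *et al.* [6] asked whether the tail always has the same functional form as for a sudden change. Their evidence was largely positive for potentials softer than the parabola and negative for harder ones. They left open non-monotonic protocols, higher dimensions, and underdamped motion.

Kwon, Noh, and Park [7] included inertia in the harmonic problem and reduced it to a matrix Riccati equation. For a linear ramp, their numerical solution showed the same prefactor and a decay rate that alternates between fast and slow change in time. They called this pseudo locking-unlocking, by analogy with the sharp transitions of Ref. [8]. They suggested that there may be infinitely many steps, and found no sharp transition for any parameters they tried. A delta pulse in the force constant has since been solved exactly [9]. For power-law traps, Salazar and Lira [10] derived an averaged energy equation in the highly underdamped limit, and Salazar [11] obtained its work generating function. We know of no rigorous tail result for a breathing anharmonic trap with inertia at finite damping.

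In this paper we settle both questions about the linear ramp, for all parameters. We also show that neither the absence of sharp transitions nor the exponent $-1/2$ extends to all increasing protocols. We then go beyond the harmonic trap. For hard traps we prove that the averaged equation of Ref. [10] gives the exact decay rate at *every* damping, in any dimension and without monotonic driving. For homogeneous traps we also find the next term, which averaging misses. All results are analytic.

In section II we define the model. In section III we derive the relations on which the analysis rests and treat soft traps. In section IV we analyze the work distribution for harmonic and hard traps. Section V covers the overdamped limit and a solvable protocol, and section VI contains a discussion.

## II. Time-dependent potential

We consider $N$ coordinates $x$ with momenta $p$ during $0\le\tau\le t$. With the mass and $k_BT$ set to one,

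$$dx=p\,d\tau,\qquad dp=-(\gamma p+\nabla U)\,d\tau+\sqrt{2\gamma}\,dB .\tag{1}$$

Here $\gamma>0$ is the damping rate, $B$ is a standard Brownian motion, and $U(x,\tau)\ge0$ is twice continuously differentiable. The initial state has density $e^{-E}/Z$, where $E=p^2/2+U$. Integrals without limits run over $[0,t]$. The work, its tail probability, and the decay rate are

$$w=\int\partial_\tau U\,d\tau,\qquad \bar P(y)=\Pr(w\ge y),\qquad \mu_0=-\lim_{y\to\infty}\frac{\ln\bar P(y)}{y}.\tag{2}$$

The rate $\mu_0$ is $|\lambda_0|$ in Ref. [7]. By the Crooks relation, the lower tail has rate $1+\mu_0^R$, where $R$ denotes the reverse process. We therefore treat only the upper tail.

The protocol is a smooth function $k(\tau)>0$, with $k_i=k(0)$, $k_f=k(t)$, and $r=\dot k/k$. The letter $K$ denotes positive constants that are independent of $y$ and may change from line to line. We distinguish three kinds of trap.

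(i) *Harmonic:* $N=1$, $U=kx^2/2$, and $\dot k>0$.

(ii) *Hard, of order $n>2$:* $r>0$ somewhere in $[0,t]$ and, uniformly as $|x|\to\infty$,

$$U\to\infty,\qquad x\cdot\nabla U/U\to n,\qquad \partial_\tau U/U\to r(\tau).\tag{3}$$

Examples are $k(\tau)(x^2/2+v_4x^4)$ with any $v_4>0$, and many particles in such a trap with interactions of lower degree. Integration along rays shows that $U$ grows faster than $|x|^2$. Hence, with $S=x\cdot p$ and for every $\delta>0$,

$$x^2+|S|+|\partial_\tau U-rU|+|x\cdot\nabla U-nU|\le\delta E+K_\delta .\tag{4}$$

(iii) *Soft:* $U=kV(x)$ with $k_f>k_i$, where $V$ grows at least as a positive power of $|x|$ and $|\nabla V|^2/V\to0$. An example is $V=(1+x^2)^{n/2}$ with $0<n<2$.

In each case the drift of $E$ is at most $K(1+E)$, so there is no explosion. The modified dynamics used below do not explode either, so Girsanov's formula applies to them.

A deterministic path has the Onsager–Machlup action

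$$\mathcal A=E(0)+\frac1{4\gamma}\int u^2\,d\tau,\qquad u=\ddot x+\gamma\dot x+\nabla U .\tag{5}$$

## III. Formalism with time-dependent force

### A. Harmonic trap

Collect the initial data and the noise in a Hilbert space with elements $\zeta=(\sqrt{k_i}\,x(0),\,p(0),\,u/\sqrt{2\gamma})$. By linearity, $x(\tau)=(X_\tau,\zeta)$ for a vector $X_\tau$ that is continuously differentiable in $\tau$. Then $\mathcal A=|\zeta|^2/2$ and $w=(\zeta,\mathsf T_t\zeta)/2$, where

$$\mathsf T_t=\int\dot k\,X_\tau\otimes X_\tau\,d\tau .\tag{6}$$

This operator is positive and of trace class. The random work is therefore $\frac12\sum_j\kappa_j\chi_j^2$, where $\kappa_1\ge\kappa_2\ge\cdots$ are its eigenvalues and the $\chi_j$ are independent standard Gaussians. Zolotarev's theorem [12] states that, if $\kappa_1$ has multiplicity $g$, such a sum has density

$$P(w)\sim K\,w^{g/2-1}e^{-w/\kappa_1}\qquad(w\to\infty).\tag{7}$$

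Thus $\mu_0=1/\kappa_1=\min\mathcal A/w$. We call the minimizers optimal paths. They correspond to the top eigenvectors of $\mathsf T_t$.

Let $q=(x,p)^T$ and $\mathsf H=\mathrm{diag}(k,1)$. Let the symmetric matrix $\mathsf A(\tau)$ solve, backward from $\mathsf A(t)=0$,

$$\begin{aligned}
\dot A_{11}&=-\mu_0\dot k+2kA_{12}-2\gamma A_{12}^2,\\
\dot A_{12}&=kA_{22}-A_{11}+\gamma A_{12}(1-2A_{22}),\\
\dot A_{22}&=-2A_{12}+2\gamma A_{22}(1-A_{22}).
\end{aligned}\tag{8}$$

This is the Riccati equation of Ref. [7], with a terminal instead of an initial condition. With $u_*=2\gamma(A_{12}x+A_{22}p)$, every path satisfies

$$\frac{u^2}{4\gamma}-\mu_0\dot w=\frac{d}{d\tau}\frac{q^T\mathsf Aq}{2}+\frac{(u-u_*)^2}{4\gamma}.\tag{9}$$

As long as the solution exists, $q^T\mathsf A(\tau)q/2$ is therefore the maximum of $\int_\tau^t(\mu_0\dot w-u^2/4\gamma)$ over paths leaving $q$ at time $\tau$. The choice $u=0$ shows that this maximum is nonnegative.

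For an upper bound, precede such a path by the path on $[0,\tau]$ that has $u=2\gamma p$ and ends at $q$. By energy balance, the action of this first piece is $E(\tau)$ minus its work, and its work is nonnegative. The joined path obeys $\mu_0w\le\mathcal A$, so the maximum is at most $E(\tau)$. Hence

$$0\le\mathsf A(\tau)\le\mathsf H(\tau),\tag{10}$$

and the solution exists on all of $[0,t]$.

Integrating Eq. (9), we see that a nonzero path is optimal exactly when $u=u_*$ and $q(0)\in\ker[\mathsf H(0)-\mathsf A(0)]$. So $g$ is 1 or 2, and $q(\tau)$ never vanishes on an optimal path. Continuing an optimal path past $t$ with $u=0$ keeps $\mathcal A$ fixed and increases $w$. Therefore $\mu_0(t)$ is strictly decreasing, and a completely flat plateau is impossible.

By first-order perturbation theory [13], the left and right derivatives of $\kappa_1(t)$ are the minimum and maximum of $\dot k(t)x(t)^2$ over optimal paths with $|\zeta|=1$. If $g=1$, both $\kappa_1$ and its eigenvector are continuously differentiable in $t$. If $g=2$, the end point $q(t)$ takes every direction, so the left derivative is zero and the right derivative is positive. A sharp transition, meaning a kink in $\mu_0(t)$, thus occurs exactly when $g=2$.

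### B. Virial identity for hard traps

Define

$$\nu=\frac2{n+2},\qquad\Gamma=n\nu\gamma,\qquad\theta=\frac12+\frac1n .\tag{11}$$

With $D=p^2-nU$, we have identically

$$U=\nu E-\tfrac12\nu D,\qquad p^2=n\nu E+\nu D .\tag{12}$$

The quantity $D$ is the leading part of $\dot S$. We remove it by adding a multiple of $S$ to the energy, a device familiar from Lyapunov functions for Langevin dynamics [14]. Here the coefficient must be chosen exactly. For a smooth function $a(\tau)$ and a number $\mu>0$, set $\Phi=aE+bS+cx^2$ and

$$\begin{aligned}
\mathcal R&=\dot a+\nu r(a+\mu)+\Gamma a(a-1),\\
b&=\tfrac12\nu\,[\,r(a+\mu)-2\gamma a(a-1)\,],\\
c&=-\tfrac12[\,\dot b+\gamma(2a-1)b\,].
\end{aligned}\tag{13}$$

Let $dM=\sqrt{2\gamma}\,(ap+bx)\cdot dB$, with quadratic variation $[M]$. By Itô's formula, the drift of $\mu w+\Phi+[M]/2$ is

$$\dot aE+(a+\mu)rU+\gamma a(a-1)p^2+bD+[\dot b+\gamma(2a-1)b+2c]S+(\dot c+\gamma b^2)x^2+\gamma Na+\mathcal N,$$

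where $\mathcal N=(a+\mu)(\partial_\tau U-rU)-b(x\cdot\nabla U-nU)$. After inserting Eq. (12), the terms in $D$ and $S$ cancel. This leaves

$$d(\mu w+\Phi)=dM-\tfrac12d[M]+\Sigma\,d\tau,\qquad\Sigma=\mathcal RE+(\dot c+\gamma b^2)x^2+\gamma Na+\mathcal N.\tag{14}$$

Given the initial state, $e^{M-[M]/2}$ has mean at most one. Markov's inequality then yields

$$\ln\bar P(y)\le-\mu y+\sup[-\Phi(t)]+t\sup\Sigma+\ln\left[\frac1Z\int_{\mathbb R^{2N}} e^{\Phi(0)-E(0)}dx\,dp\right].\tag{15}$$

The suprema are over phase space and, for $\Sigma$, also over time.

If $U=kV$ with $V$ homogeneous of degree $n$, then $\mathcal N=0$. If also $\mathcal R=0$, the same algebra along a deterministic path gives

$$\frac{u^2}{4\gamma}=\frac{d}{d\tau}(\mu w+\Phi)+\frac{|u-2\gamma(ap+bx)|^2}{4\gamma}-(\dot c+\gamma b^2)x^2 .\tag{16}$$

### C. Eigenvalue problem

Let $h=(\Gamma-\nu r)/2$, and define

$$\mu_*=\min\Big\{\,\phi(0)^2+\frac1\Gamma\int(\dot\phi+h\phi)^2d\tau\ :\ \nu\int r\phi^2d\tau=1\Big\}.\tag{17}$$

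The functional is equivalent to the squared $H^1$ norm. The constraint is weakly continuous, and it can be met because $r>0$ somewhere. So a minimizer exists, and we may take $\phi\ge0$.

With $\varpi=(\dot\phi+h\phi)/\Gamma$, the Euler–Lagrange equations are

$$\dot\varpi=h\varpi-\mu_*\nu r\phi,\qquad\varpi(0)=\phi(0),\qquad\varpi(t)=0 .$$

A zero of $\phi\ge 0$, whether in the interior or at an end, would also be a zero of $\varpi$ and would force $\phi\equiv0$. Hence $\phi>0$, and the minimizer is unique up to sign.

Put $a_0=\varpi/\phi$ and $\rho=\phi^2$. Then $a_0$ solves $\mathcal R=0$ at $\mu=\mu_*$, with $a_0(0)=1$ and $a_0(t)=0$. Moreover,

$$\dot\rho=\eta\rho,\qquad\eta=\nu r+\Gamma(2a_0-1),\tag{18}$$

$$\nu\int r\rho\,d\tau=1,\qquad\rho(0)+\Gamma\int a_0^2\rho\,d\tau=\mu_* .\tag{19}$$

We write $b_0$ for the corresponding function $b$.

We also need nearby solutions. For small $\delta_1,\delta_2,\delta_3$, let $a$ solve $\mathcal R=-\delta_1$ with $a(t)=\delta_2$ and $\mu=\mu_*-\delta_3$. This solution exists on $[0,t]$ and depends smoothly on the parameters. The linearized equation has integrating factor $\rho$, which gives

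$$\rho(0)[a(0)-1]=\delta_1\int\rho\,d\tau+\delta_2\rho(t)-\delta_3+O(|\delta|^2).\tag{20}$$

### D. Soft traps and the sudden change limit

*For a soft trap and any protocol with $k_f>k_i$, the rate is that of a sudden change:*

$$\mu_0=k_i/(k_f-k_i).\tag{21}$$

To prove this, let $Y=\sqrt{1+V}$, whose gradient tends to zero at infinity. Then $|\nabla V|\le KY$, and $|Y(x)-Y(x')|\le\delta|x-x'|+K_\delta$ for every $\delta>0$.

The variable $\Xi=|p(0)|+\sup|B|$ has a Gaussian tail and is independent of $x(0)$. Integrating Eq. (1) gives $\sup|x-x(0)|\le K(\Xi+\sup Y)$. Combining these bounds and renaming $\delta$, we get $\sup|Y-Y_0|\le\delta(\Xi+Y_0)+K_\delta$, where the subscript denotes the initial value. Therefore, for every $\delta>0$,

$$|w-(k_f-k_i)V_0|\le\delta(V_0+\Xi^2)+K_\delta .\tag{22}$$

It follows that $\langle e^{\mu w}\rangle<\infty$ for $0<\mu<k_i/(k_f-k_i)$, which gives the upper bound on $\bar P$. Conversely, $V$ varies by only $O(\sqrt V)$ on a unit ball, so $\Pr(V_0\ge v)\ge e^{-k_iv-o(v)}$. Using Eq. (22) on the event $\Xi\le K$ gives the matching lower bound.

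## IV. Analysis of work distribution

### A. Harmonic trap with a linear ramp

*Let $k=k_i(1+\alpha\tau)$, with any $k_i,\alpha,\gamma>0$. Then $g=1$ for every $t$. The prefactor is therefore always $w^{-1/2}$, and $\mu_0(t)$ is continuously differentiable and strictly decreasing. Its slope vanishes at infinitely many isolated times, whose number in $(0,t]$ is*

$$\frac{2}{3\pi}\sqrt{k_i\alpha}\;t^{3/2}+O(t)\qquad(t\to\infty).\tag{23}$$

We first show that no optimal path has $x(0)=0$. The proof uses a monotone quantity, in the spirit of Sonin's argument for second-order equations [15]. Set

$$s=A_{22}-\tfrac12,\qquad\tilde k=k-2\gamma A_{12},\qquad\mathcal M=\dot A_{11}-\dot kA_{22}.$$

Since $\dot k$ is constant, differentiating Eq. (8) gives

$$\begin{aligned}
\dot{\mathcal M}&=\dot k(2A_{12}-\dot s)+2\tilde k\dot A_{12},\\
\ddot A_{12}&=-\mathcal M+\tilde k\dot s-2\gamma s\dot A_{12},\\
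\ddot s&=-2\dot A_{12}-4\gamma s\dot s .
\end{aligned}\tag{24}$$

Also $2A_{12}=2\gamma(\frac14-s^2)-\dot s$. Hence $\mathcal D=\dot A_{12}^2-\mathcal M\dot s$ obeys

$$\dot{\mathcal D}+4\gamma s\mathcal D=2\dot k\dot s^2-2\gamma\dot k\left(\tfrac14-s^2\right)\dot s .$$

The last term is a total derivative. For $\mathcal K=\mathcal D+2\gamma\dot k\,(s/4-s^3/3)$ we obtain

$$\dot{\mathcal K}+4\gamma s\mathcal K=2\dot k\dot s^2+8\gamma^2\dot k\,s^2\left(\tfrac14-\tfrac13s^2\right)\ge0,\tag{25}$$

because $|s|\le1/2$ by Eq. (10).

At $\tau=t$ we have $s=-1/2$ and $\dot s=\dot A_{12}=0$, so $\mathcal K(t)=-\gamma\dot k/6<0$. Equation (25) then implies $\mathcal K(0)<0$.

Suppose that an optimal path had $x(0)=0$. Then $(0,1)^T$ would lie in the kernel of $\mathsf H(0)-\mathsf A(0)$. At $\tau=0$ this gives $A_{12}=0$ and $s=1/2$, hence $\dot s=0$. It follows that $\mathcal K(0)\ge\gamma\dot k/6>0$, a contradiction. A two-dimensional kernel would contain $(0,1)^T$, so $g=1$.

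We may now fix the normalized optimal path $x_t(\tau)$ by requiring $x_t(0)>0$. It depends continuously on $t$, and the slope of $\mu_0$ vanishes exactly when $x_t(t)=0$. Introduce a continuous angle by $\sqrt k\,x=\varrho\sin\vartheta$ and $p=\varrho\cos\vartheta$, with $\vartheta(0)\in(0,\pi)$. The condition $u=u_*$ gives

$$\dot\vartheta=\sqrt k+\left(\frac r2-2\gamma s\right)\sin\vartheta\cos\vartheta-\frac{2\gamma A_{12}}{\sqrt k}\sin^2\vartheta .\tag{26}$$

By Eq. (10), $|A_{12}|\le\sqrt k$, so $|\dot\vartheta-\sqrt k|\le\alpha+3\gamma$. The final angle $\Theta(t)$ is thus a continuous function of the duration, with

$$\Big|\Theta(t)-\int\sqrt k\,d\tau\Big|\le\pi+(\alpha+3\gamma)t .$$

It remains to show that $\Theta$ meets each multiple of $\pi$ at most once. When $x_t(t)=0$, the eigenvector satisfies $(d\mathsf T_t/dt)\zeta=0$, so $d\zeta/dt=0$. Then $dx_t(t)/dt=p_t(t)$, and hence $d\Theta/dt=\sqrt k>0$. Every crossing is therefore upward, and none can be repeated. The number of stationary points is $\Theta(t)/\pi+O(1)$, which is Eq. (23).

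### B. Sharp transitions in the harmonic trap

*For every $\gamma$ and $k_i$, there are a smooth protocol with $\dot k>0$ and a duration $t$ for which $g=2$. There the tail is purely exponential, and $\mu_0(t)$ has a kink.*

Begin with two jumps. At time $0$ the force constant jumps to $k_1>\max(k_i,\gamma^2/4)$, and at time $\tau_1$ it increases by $\Delta$. Then $\mathsf T=\mathsf Y\mathsf Y^*$, where $\mathsf Y$ has columns $\sqrt{k_1-k_i}\,X_0$ and $\sqrt\Delta\,X_{\tau_1}$. Its nonzero eigenvalues are those of the $2\times2$ matrix $\mathsf G=\mathsf Y^*\mathsf Y$. This matrix is positive definite, since $x(\tau_1)$ contains noise independent of $x(0)$.

The entry $G_{12}$ is proportional to $\langle x(0)x(\tau_1)\rangle$, a damped oscillation that changes sign with $\tau_1$. The difference $G_{22}-G_{11}$ is negative for small $\Delta$ and positive for large $\Delta$. Choose a closed rectangle in $(\tau_1,\Delta)$ such that $G_{12}$ has opposite signs on one pair of opposite sides, and $G_{22}-G_{11}$ on the other pair. Fix $t$ larger than every $\tau_1$ in it.

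Now spread each jump smoothly over a time $\delta$, and add $\delta\tau$ to $k$. The vectors $X_\tau$ depend continuously on $k\in L^1$, uniformly in $\tau$. So the new operator $\mathsf T^\delta$ tends to $\mathsf T$ in norm, uniformly on the rectangle.

Let $\Pi$ be the spectral projection of $\mathsf T^\delta$ onto its two largest eigenvalues, and put $\mathsf O=\Pi\mathsf Y(\mathsf Y^*\Pi\mathsf Y)^{-1/2}$. The matrix $\mathsf O^*\mathsf T^\delta\mathsf O$ has those two eigenvalues. It is continuous on the rectangle and tends uniformly to $\mathsf G$, so the sign conditions persist for small $\delta$. By the Poincaré–Miranda theorem, its off-diagonal entry and the difference of its diagonal entries have a common zero. At that point $g=2$.

### C. Decay rate for hard traps

*For every hard trap and every $\gamma>0$,*

$$\mu_0=\mu_*,\tag{27}$$

*with $\mu_*$ given by Eq. (17). The rate depends only on $n$, $\gamma$, and $\dot k/k$. It is independent of $N$, of the shape and overall strength of the trap, and of all lower-order terms.*

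For the upper bound, take $\delta_3>0$ small and $\delta_1=\delta_2=\delta_3^2$. Equation (20) gives $a(0)<1$. By Eq. (4), the last three terms of Eq. (15) are then bounded above by a constant. Hence $\bar P(y)\le Ke^{-(\mu_*-\delta_3)y}$.

For the lower bound, define a path measure $Q$ as follows. The initial point is uniform on a unit box around $x=0$ and a momentum of square $2y\rho(0)$. The force $2\gamma a_0p$ is added to Eq. (1). With $B'$ a Brownian motion under $Q$,

$$dE=[\partial_\tau U+\gamma(2a_0-1)p^2+\gamma N]\,d\tau+\sqrt{2\gamma}\,p\cdot dB',$$

$$dS=[p^2-x\cdot\nabla U+\gamma(2a_0-1)S]\,d\tau+\sqrt{2\gamma}\,x\cdot dB'.$$

Gronwall's inequality gives $\langle E\rangle_Q\le Ky$, so the stochastic integrals have variance $O(y)$.

Write $F\approx F'$ if $\langle|F-F'|\rangle_Q=o(y)$ uniformly in $\tau$. By Eq. (4), $S\approx0$, $\partial_\tau U\approx rU$, and $x\cdot\nabla U\approx nU$. Multiplying the equation for $S$ by any smooth function $f(\tau)$ and integrating by parts gives $\int_0^\tau fD\approx0$.

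By Eq. (12), we may therefore replace $U$ by $\nu E$ and $p^2$ by $n\nu E$ in time integrals. Thus $E(\tau)\approx y\rho(0)+\int_0^\tau\eta E$, and Gronwall's inequality gives $E\approx y\rho$. Girsanov's formula and Eq. (19) now yield

$$w\approx y,\qquad\ln\frac{dQ}{d\Pr}\approx E(0)+\gamma\int a_0^2p^2d\tau\approx\mu_*y .$$

For any $\delta>0$, the event on which $w\ge(1-\delta)y$ and $\ln(dQ/d\Pr)\le(\mu_*+\delta)y$ has $Q$-probability tending to one. Hence $\bar P((1-\delta)y)\ge\frac12e^{-(\mu_*+\delta)y}$ for large $y$. This proves Eq. (27).

### D. Prefactor for hard traps

We now take $U=kV$, where $V$ is even, homogeneous of degree $n>2$, and positive and $C^3$ away from the origin. Let $v=\min_{|x|=1}V$. The maximum of $x\cdot p$ on the shell $p^2/2+V=1$ is $\sigma=\sqrt n\,\nu^\theta v^{-1/n}$. Define

$$R=rk^{-1/n}\rho^\theta,\qquad C_i=\tfrac12\nu\sigma(1+\mu_0)|R(0)|,\qquad C_f=\tfrac12\nu\sigma\mu_0|R(t)|,\tag{28}$$

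and let $C=C_i+C_f$.

*If $R(\tau)$ is not constant, then*

$$\ln\bar P(y)=-\mu_0y+C\,y^{1/2+1/n}+O\big(y^{2/n}+y^{1/2}\big).\tag{29}$$

*If $R$ is constant, the upper bound in Eq. (29) still holds, and the lower bound holds with $C$ replaced by $C_i-C_f>0$. In both cases the prefactor is a stretched exponential, unless $\dot k$ vanishes at both ends.*

Constant $R$ is exceptional. By Eq. (18) it requires $r>0$ and $\dot r=\gamma(1-2a_0)r$, so that $\dot r(0)<0<\dot r(t)$. It cannot occur if $r$ is monotonic or has a zero. In particular, Eq. (29) holds for linear and exponential ramps.

Throughout the proof we use $\varepsilon=y^{\theta-1}$, for which $\varepsilon y=y^\theta$ and $\varepsilon^2y=y^{2/n}$.

**Upper bound.** Choose

$$\delta_1=\varepsilon^2,\qquad\delta_2=\frac{\varepsilon\theta C_f}{\rho(t)}+\varepsilon^2,\qquad\delta_3=\varepsilon\theta C+L\varepsilon^2 .$$

For a sufficiently large fixed $L$ and small $\varepsilon$, Eq. (20) gives $a(0)\le1-\varepsilon\theta C_i/\rho(0)-\varepsilon^2$. Moreover $b=b_0+O(\varepsilon)$, and $c$ and $\dot c$ are bounded.

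Put $e=E/y$. Homogeneity gives $|S|\le\sigma k^{-1/n}\varepsilon y\,e^\theta$ and $x^2\le K\varepsilon^2y\,e^{2/n}$. Since $b_0(t)=\nu r(t)\mu_0/2$, concavity gives, at time $t$,

$$|b_0S|\le\varepsilon yC_f\,[e/\rho(t)]^\theta\le\varepsilon yC_f\,[1-\theta+\theta e/\rho(t)] .$$

The term linear in $e$ cancels against the first part of $\delta_2E$. Therefore

$$-\Phi(t)\le(1-\theta)C_f\varepsilon y+\varepsilon^2y\,[-e+K(e^\theta+e^{2/n})]\le(1-\theta)C_f\varepsilon y+K\varepsilon^2y .$$

In the same way, using $b_0(0)=\nu r(0)(1+\mu_0)/2$,

$$\Phi(0)-E\le(1-\theta)C_i\varepsilon y+K\varepsilon^2y-\tfrac12\varepsilon^2E,\qquad\Sigma\le K\varepsilon^2y .$$

The phase-space integral of $e^{-\varepsilon^2E/2}$ is a power of $y$. Since $-\mu y=-\mu_0y+\theta C\varepsilon y+O(\varepsilon^2y)$, Eq. (15) gives the upper bound in Eq. (29).

**Trial path.** Let $\hat x$ be a unit vector with $V(\hat x)=v$. On the line through $\hat x$, the force is parallel to $\hat x$. Let $f(\psi)$ be a periodic solution of $f''=-nv|f|^{n-2}f$ with $f'^2/2+v|f|^n=1$. The product $ff'$ ranges over $[-\sigma,\sigma]$. Choose phases $\psi_i$ and $\psi_f$ such that

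$$b_0(0)\,ff'(\psi_i)=\sigma|b_0(0)|,\qquad b_0(t)\,ff'(\psi_f)=-\sigma|b_0(t)| .$$

Let $\chi(\tau)$ be a function, chosen below, that is bounded in $C^2$ uniformly in $y$. Define the path $\bar x=\ell f(\psi)\hat x$ by

$$\mathcal E=y\rho(1+\varepsilon\chi),\qquad\ell=(\mathcal E/k)^{1/n},\qquad\dot\psi=\sqrt{\mathcal E}/\ell,\qquad\psi(0)=\psi_i .\tag{30}$$

The amplitude $\ell$ and its first two derivatives are $O(\varepsilon\sqrt y)$. Bars will denote quantities evaluated on this path. In $\bar u$ the force cancels the term containing $f''$, and what remains is

$$\bar u=\Big\{\sqrt{\mathcal E}\,\Big[\theta\frac{\dot{\mathcal E}}{\mathcal E}-\frac rn+\gamma\Big]f'+(\ddot\ell+\gamma\dot\ell)f\Big\}\hat x=2\gamma a_0\bar p+O(\varepsilon\sqrt y).\tag{31}$$

The last step uses Eq. (18) together with $\theta\nu=1/n$ and $\theta\Gamma=\gamma$. We also have

$$\bar S=\varepsilon y\,k^{-1/n}\rho^\theta ff'(\psi)+O(\varepsilon^2y).$$

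To compute the work, use $v|f|^n=\nu-\nu(ff')'/2$ and $ff'=(f^2/2)'$, and integrate by parts twice. Each integration gains a factor $1/\dot\psi=O(\varepsilon)$, so

$$\bar w=y+\nu\varepsilon y\Big\{\int r\rho\chi\,d\tau-\tfrac12\big[R\,ff'(\psi)\big]_0^t\Big\}+O(\varepsilon^2y).\tag{32}$$

With $\omega=k^{1/n}\rho^{1-\theta}$, the final phase is

$$\psi(t)=\psi_i+\frac1\varepsilon\int\omega\,d\tau+(1-\theta)\int\omega\chi\,d\tau+O(\varepsilon).\tag{33}$$

Note that $r\rho=R\omega$. If $R$ is not constant, $r\rho$ and $\omega$ are linearly independent. We can then prescribe both $\int\omega\chi$ and $\int r\rho\chi$, taking $\chi$ in their span.

Choose the first integral so that $\psi(t)=\psi_f+O(\varepsilon)$ modulo the period of $f$. Choose the second so that the braces in Eq. (32) vanish when $\psi(t)$ is replaced by $\psi_f$. Both values are bounded uniformly in $y$, and $\bar w=y+O(\varepsilon^2y)$. Integrating Eq. (16) with $a=a_0$, and using Eq. (31), gives

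$$\mathcal A=\mu_0\bar w-b_0(0)\bar S(0)+b_0(t)\bar S(t)+O(\varepsilon^2y)=\mu_0y-Cy^\theta+O(y^{2/n}).\tag{34}$$

If $R$ is constant, take $\chi$ constant. By Eq. (32) and continuity, some bounded value gives $\bar w=y$. The final phase is then uncontrolled, but the first equality in Eq. (34) still gives $\mathcal A\le\mu_0y-(C_i-C_f)y^\theta+O(y^{2/n})$.

**Lower bound.** We convert the action into a probability by a relative entropy argument [16]. The claim is

$$\ln\bar P(\bar w-\sqrt y)\ge-\mathcal A-O(\sqrt y).\tag{35}$$

Let $Q$ now be the law of $x=\bar x+z$, where $z$ is the stationary Gaussian solution of

$$\ddot z+2\sqrt y\,\dot z+yz=\sqrt{2\gamma}\,\dot B' .$$

Each component has $\langle\dot z^2\rangle=\gamma y^{-1/2}/2$ and $\langle z^2\rangle=\gamma y^{-3/2}/2$. Girsanov's formula gives the relative entropy of $Q$ with respect to the true law:

$$H_Q=\langle E(0)\rangle_Q+O(\ln y)+\frac1{4\gamma}\int\langle|\bar u+u_1|^2\rangle_Q\,d\tau,$$

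$$u_1=(\gamma-2\sqrt y)\dot z-yz+k[\nabla V(\bar x+z)-\nabla V(\bar x)].$$

We have $|\bar x|\le Ky^{1/n}$ and $|\nabla\nabla V|\le K|x|^{n-2}$. It follows that $\langle u_1^2\rangle_Q=O(\sqrt y)$ and $\langle E(0)\rangle_Q=\bar E(0)+O(y^{1/4})$.

In the cross term, the parts of $u_1$ that are linear in $z$ or $\dot z$ have mean zero. The remainder is at most $K(|\bar x|+|z|)^{n-3}|z|^2$ for $n\ge3$, and at most $K|z|^{n-1}$ for $2<n<3$. In both cases its mean tends to zero. Since $\bar u=O(\sqrt y)$, we obtain $H_Q\le\mathcal A+O(\sqrt y)$.

Similarly, $\langle(w-\bar w)^4\rangle_Q\le Ky$. The event $\mathcal B=\{w\ge\bar w-\sqrt y\}$ therefore has $Q(\mathcal B)=1-O(1/y)$. Relative entropy does not increase under coarse graining, so

$$-Q(\mathcal B)\ln\Pr(\mathcal B)\le H_Q+\ln2 .$$

As $H_Q=O(y)$, this proves Eq. (35). Finally, use the trial path for $y+K(y^{2/n}+\sqrt y)$ in place of $y$, with $K$ large. Equations (34) and (35) then give the stated lower bounds.

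### E. Absence of the staircase in hard traps

*For the linear ramp in any hard trap, $\mu_0(t)$ is strictly decreasing and convex. Its slope never vanishes and never steepens, so there is no pseudo locking-unlocking transition.*

Strict decrease follows by extending the minimizer of Eq. (17) with $\dot\phi+h\phi=0$.

For convexity, note that $\dot a_0<0$ at any zero of $a_0$, so $a_0>0$ on $[0,t)$. Differentiating $\mathcal R=0$ gives

$$\frac{d}{d\tau}(\rho\dot a_0)=-\nu\dot r(a_0+\mu_0)\rho>0 .$$

Since $\dot a_0(t)<0$, the function $a_0$ decreases strictly from 1 to 0. We may thus regard $\xi=\ln(1+\alpha\tau)$ as a function of $a$. It satisfies

$$-\frac{d\xi}{da}=\frac1F,\qquad F=\nu(a+\mu)-\frac\Gamma\alpha\,a(1-a)e^\xi,\qquad\xi|_{a=1}=0 .\tag{36}$$

The function $F$ is concave in $(\xi,\mu)$ and nonincreasing in $\xi$. So $1/F$ is convex where $F>0$.

Take two durations with their rates and their solutions of Eq. (36). Form weighted means $\bar t$, $\bar\mu$, and $\bar\xi(a)$, all with the same weights. Then $-d\bar\xi/da\ge1/F(a,\bar\xi,\bar\mu)$. By comparison, the solution with $\mu=\bar\mu$ stays below $\bar\xi$. It reaches $a=0$ at a time $t_*$, and $t_*\le\bar t$ by concavity of the logarithm.

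For this solution, define $\phi$ by $\dot\phi=(\Gamma a-h)\phi$. Then $d(a\phi^2)/d\tau=(\Gamma a^2-\bar\mu\nu r)\phi^2$. Once normalized, $\phi$ therefore gives the value $\bar\mu$ in Eq. (17) on $[0,t_*]$. Hence $\mu_0(\bar t)\le\mu_0(t_*)\le\bar\mu$, which is convexity.

Because $0\le a_0\le1$, we also have $\dot a_0\ge-\nu r(a_0+\mu_0)$. This integrates to $\mu_0\ge[(k_f/k_i)^\nu-1]^{-1}$. For $k_i=\alpha=\gamma=1$ and $t=3$, Ref. [7] reports $\mu_0\simeq0.847$ in the harmonic trap. Adding $k(\tau)v_4x^4$ with any $v_4>0$ gives $\mu_0>1.70$, whereas every soft trap gives $\mu_0=1/3$.

## V. Overdamped limit and a solvable case

### A. Overdamped limit

At fixed friction, the small-mass limit is $\gamma\to\infty$ in our units. After integration by parts, $\Gamma$ times the functional in Eq. (17) equals

$$[\Gamma-h(0)]\phi(0)^2+h(t)\phi(t)^2+\int[\dot\phi^2+(h^2-\dot h)\phi^2]\,d\tau .$$

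For large $\Gamma$ the boundary terms are nonnegative, and $h^2-\dot h=\Gamma^2/4+O(\Gamma)$. A trial function concentrated near the maximum of $r$ gives the matching upper bound. Thus $\mu_0\sim n\gamma/(4\max r)$, which diverges as the inverse mass.

The overdamped model itself has no exponential tail. Let $dx=-\gamma^{-1}\nabla U\,d\tau+\sqrt{2/\gamma}\,dB$, with $U$ as in section IV D and an equilibrium initial state. For $M=(2\gamma)^{-1/2}\int\nabla U\cdot dB$, Itô's formula gives

$$M-\tfrac12[M]=\frac{U(t)-U(0)}2+\int\Big(\frac{|\nabla U|^2}{4\gamma}-\frac{\nabla^2U}{2\gamma}-\frac{rU}2\Big)d\tau .$$

Since $|\nabla U|\ge nU/|x|$, the integrand is at least $U^{2-2/n}/K-K$. Also $\langle e^{U(0)/2}\rangle<\infty$, and Hölder's inequality gives $|w|^{2-2/n}\le K\int U^{2-2/n}d\tau$. Hence

$$\Pr(|w|\ge y)\le K\exp(-y^{2-2/n}/K).\tag{37}$$

This proves the failure of the sudden-change form in these hard traps, which was inferred numerically in Ref. [6]. Any nonzero mass restores an exponential tail.

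### B. $k(\tau)=k_ie^{r\tau}$

For constant $r>0$ the equation $\mathcal R=0$ is autonomous. The rate in any hard trap is then fixed by an elementary integral with positive denominator,

$$t=\int_0^1\frac{da}{\nu r(a+\mu_0)-\Gamma a(1-a)} .\tag{38}$$

As $t\to\infty$, the minimum of the denominator tends to zero. So $\mu_0\to(n\gamma-r)^2/(4n\gamma r)$ for $r<n\gamma$, and $\mu_0\to0$ for $r\ge n\gamma$.

Here $\rho\dot a_0$ is constant. Differentiating Eq. (38) and using Eq. (19) gives $\rho=|\mu_0'(t)/\dot a_0|$. For the homogeneous traps of section IV D, it follows that

$$C=\frac{\nu\sigma r}{2}\left(\frac{|\mu_0'(t)|}{\nu r}\right)^{\theta}\left[\frac{(1+\mu_0)^{1-\theta}}{k_i^{1/n}}+\frac{\mu_0^{1-\theta}}{k_f^{1/n}}\right].\tag{39}$$

## VI. Discussion

For the linear ramp, we have proved the picture drawn from numerics in Ref. [7]. The exponent is always $-1/2$, no sharp transition occurs, and the staircase is infinite, with asymptotically one step per half oscillation. For general increasing protocols in the harmonic trap, the only possible exponents are $-1/2$ and $0$. Both occur, and the second coincides with a sharp transition.

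This picture is unstable under anharmonicity. An arbitrarily weak quartic term changes the rate by a finite amount and removes the staircase, although the rotation in phase space remains. The trial path of section IV D suggests the reason. When the frequency grows with the energy, a small change of energy adjusts the final phase, so the phase no longer affects the rate. The best phases at the two ends instead produce the term $Cy^{1/2+1/n}$.

The results also bear on free energy estimates. For an expansion of a hard trap, the Jarzynski estimator has finite variance if $\mu_0^R>1$ and infinite variance if $\mu_0^R<1$. Equation (17) decides between these cases from the protocol, the damping, and $n$ alone.

Several questions remain. Our anharmonic results concern the tail probability rather than the density. We have not estimated where a weakly anharmonic trap crosses over from harmonic to hard behavior. For protocols with constant $R$ we have only bounded the second term, and the remainder in Eq. (29) is undetermined.

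## References

[1] C. Jarzynski, Phys. Rev. Lett. **78**, 2690 (1997).

[2] G. E. Crooks, Phys. Rev. E **60**, 2721 (1999).

[3] A. Engel, Phys. Rev. E **80**, 021120 (2009).

[4] D. Nickelsen and A. Engel, Eur. Phys. J. B **82**, 207 (2011); arXiv:1102.4505.

[5] A. Ryabov, M. Dierl, P. Chvosta, M. Einax, and P. Maass, J. Phys. A **46**, 075002 (2013); arXiv:1302.0976.

[6] V. Holubec, D. Lips, A. Ryabov, P. Chvosta, and P. Maass, Eur. Phys. J. B **88**, 340 (2015); arXiv:1506.05978.

[7] C. Kwon, J. D. Noh, and H. Park, Phys. Rev. E **88**, 062102 (2013); arXiv:1303.6742.

[8] J. D. Noh, C. Kwon, and H. Park, Phys. Rev. Lett. **111**, 130601 (2013).

[9] A. V. Plyukhin, arXiv:2402.12124.

[10] D. S. P. Salazar and S. A. Lira, Phys. Rev. E **99**, 062119 (2019); arXiv:1811.02601.

[11] D. S. P. Salazar, Phys. Rev. E **101**, 030101 (2020); arXiv:1911.02099.

[12] V. M. Zolotarev, Teor. Veroyatnost. i Primenen. **6**, 219 (1961).

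[13] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976).

[14] L. Wu, Stoch. Proc. Appl. **91**, 205 (2001); J. C. Mattingly, A. M. Stuart, and D. J. Higham, *ibid.* **101**, 185 (2002).

[15] G. Szegő, *Orthogonal Polynomials* (American Mathematical Society, 1975), Sec. 7.31.

[16] P. Dupuis and R. S. Ellis, *A Weak Convergence Approach to the Theory of Large Deviations* (Wiley, 1997).
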